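# The memory of a nucleation process is non-local in the droplet size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The size distribution of the nuclei at a first order phase transition obeys an exact equation with memory, which has been written as a formal Kramers-Moyal series of infinite order. We determine the structure of its kernel. At every Laplace frequency the kernel is the sum of two terms. One is a Fokker-Planck term without memory, whose coefficient is an explicit equilibrium average and vanishes for inertial dynamics. The other is a square-integrable function of two droplet sizes, which $M$ modes approximate with error $O(1/M)$. A Pawula theorem with memory follows: for inertial dynamics the series never terminates, and for Brownian dynamics it terminates only if the droplet size is Markovian. For Brownian dynamics we also reduce the exact nucleation rate to a Fredholm equation.

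## Introduction

Theories of nucleation replace the dynamics of many particles by that of one reaction coordinate, usually the size $N$ of a droplet of the stable phase. Classical Nucleation Theory (CNT) [1] assumes that its distribution $p(n,t)$ obeys

$$\partial_t p=\partial_n\big[D(n)\,(\partial_n+\beta\Delta G')\,p\big],\tag{1}$$

where $p_\beta=e^{-\beta\Delta G}$ is the equilibrium distribution. Simulations have cast doubt on this Markovian description [2].

Starting from the projection formalism of Zwanzig and Grabert [3], Kuhnhold, Meyer, Amati, Pelagejcev and Schilling [4] replaced eqn. (1) by

$$\partial_t p(n,t)=\int_0^t\!\mathrm d\tau\sum_{k=0}^\infty\partial_n^{k+1}\big[\tilde d_k(n,t-\tau)\,(\partial_n+\beta\Delta G')\,p(n,\tau)\big].\tag{2}$$

This series comes from a formal Taylor expansion in time, which turns the memory kernel into a sum of derivatives of $\delta(n-n')$. Ref. [4] leaves three questions open: whether the series can terminate, whether the kernel obeys any general estimate, and how the nucleation rate should be obtained. For Markov processes the first is addressed by Pawula's theorem [5], by which the series ends at second order or not at all.

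Other work has dealt with the existence of the orthogonal dynamics that underlies eqn. (2) [6,7], with exact Langevin equations whose friction depends on the coordinate [8], and with the error of effective equations for Brownian systems [9,10]. The dependence of memory kernels on the wave number is known in solvable, translation-invariant cases such as free streaming [11]. To our knowledge, the dependence of the exact kernel on $n$ and $n'$ has not been determined for a general interacting system and a non-linear coordinate.

Here we determine its structure, without expanding in time and without using the orthogonal dynamics, and then apply the result to the three questions. For inertial dynamics the proof adapts an idea from integral geometry: the normal operator of an X-ray transform is elliptic of order $-1$ [12]. The associated gain of half a derivative is familiar from velocity averaging [13]. All proofs are given in the supplemental material.

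## Derivation of the Equation of Motion

### Reminder of the Projection Approach

Let $\langle\cdot\rangle$ be the average in the equilibrium density $\rho_\beta$, let $\langle F,G\rangle=\langle\bar FG\rangle$, and let $\langle\cdot\rangle_n$ be the average at fixed $N=n$. We identify a function $f(n)$ with the observable $f(N)$. The projector is $PF=\langle F\rangle_N$. For functions of $n$ we also use $(f,g)=\int\bar fg\,\mathrm dn$ and the Sobolev norms $\|f\|_r^2=(f,(1-\partial_n^2)^rf)$.

We study a window of sizes $I=(a,b)$ and two kinds of microscopic dynamics, with generator $L$.

- **Inertial dynamics.** A deterministic flow preserves $\rho_\beta$ and has a time reversal that leaves $\rho_\beta$ and $N$ unchanged. Hamiltonian and Nosé-Hoover dynamics are examples. $N$ is absolutely continuous along almost every trajectory. On an open interval $\tilde I\supset[a,b]$, $p_\beta$ is smooth and positive and $\langle\dot N^2\rangle_n$ is locally bounded. We call a phase-space point *regular* if the equations of motion, $\rho_\beta$ and $N$ are smooth near it and $\mathrm dN$, $\mathrm d\dot N$ are linearly independent there. Each level $N=n\in\tilde I$ must contain one regular point with $\dot N=0$ and $\rho_\beta>0$.
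- **Brownian dynamics.** $L=D_b(\nabla^2-\beta\nabla U\cdot\nabla)$ in a periodic box, with $U$ and $N$ smooth. The window lies in the range of $N$, and $\sigma^2:=D_b|\nabla N|^2>0$ for $a\le N\le b$. As usual in rate theory, absorbing walls are placed at $N=a$ and $N=b$, and averages extend over the region between them.

The condition on regular points is weak. For a function of the positions in the canonical ensemble, it asks for one configuration per level near which $N$ and the forces are smooth and $\nabla N\ne0$. As in the derivation of eqn. (2), $N$ must be a continuous variable, so a particle count has to be defined with switching functions.

Let the initial density be "relevant", i.e. equal to $\rho_\beta$ times a square-integrable function of $N$. We denote Laplace transforms by a hat, with $s>0$ in the inertial case and $s\ge0$ in the Brownian case. Then

$$\hat p(\cdot,s)/p_\beta=\hat C(s)\,\big[p(\cdot,0)/p_\beta\big],\qquad\hat C(s)=P(s-L)^{-1}P.\tag{3}$$

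On functions of $N$ the operator $\hat C$ is positive and injective. With $K(s)=\hat C(s)^{-1}-s$, the exact equation of motion is

$$s\hat p-p(n,0)=-p_\beta\,K(s)\,[\hat p/p_\beta].\tag{4}$$

The quadratic form of $K$ has the variational expression of a Schur complement [14],

$$\mathcal K_s(f)=\min_{PF=f}\Big[s\langle|F-f|^2\rangle+\mathcal E_s(F)\Big].\tag{5}$$

For inertial dynamics $\mathcal E_s(F)=\langle|LF|^2\rangle/s$. For Brownian dynamics $\mathcal E_s(F)=D_b\langle|\nabla F|^2\rangle$, and $F=f$ on the walls. The choice $F=f$ gives

$$0\le\mathcal K_s(f)\le\int\!\mathrm dn\,p_\beta\,\bar D\,|f'|^2,\tag{6}$$

with $\bar D=\langle\dot N^2\rangle_n/s$ and $\bar D=\langle\sigma^2\rangle_n$, respectively. Hence there is a bounded, non-negative operator $\mathcal D(s)$ on $L^2(I)$ such that

$$\mathcal K_s(f)=(f',\mathcal D(s)f')\tag{7}$$

for all profiles $f$ that vary only inside the window. Its kernel $\mathcal D(n,n';s)$, a priori a distribution, takes the place of the Laplace transform of $D(n,n',t)\,p_\beta(n')$ in refs. [3,4].

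### Structure of the Kernel

From now on, $C$ and $c$ denote positive constants that depend only on the system, the window and $s$. Our main result is the following.

*For both kinds of dynamics and every $s$,*

$$\boxed{\ \mathcal D(n,n';s)=p_\beta(n)\,D_{\rm loc}(n)\,\delta(n-n')+W(n,n';s)\ }\tag{8}$$

*where the local coefficient does not depend on $s$,*

$$D_{\rm loc}(n)=\begin{cases}0&\text{inertial dynamics,}\\ 1/\langle\sigma^{-2}\rangle_n&\text{Brownian dynamics,}\end{cases}\tag{9}$$

*and $W$ is a real, symmetric, square-integrable function on $I\times I$. Its expansion in orthonormal eigenfunctions satisfies*

$$W(n,n';s)=\sum_{j\ge1}\lambda_j(s)\,e_j(n;s)\,e_j(n';s),\qquad|\lambda_j|\le C/j.\tag{10}$$

The kernel thus contains no derivative of a delta function, and the coefficient of the delta function carries no memory. The series (10) converges, and keeping $M$ terms leaves an error of at most $C/M$ in operator norm. Eqns. (8)–(10) follow from one estimate,

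$$\Big|\mathcal K_s(f)-\int\!\mathrm dn\,p_\beta D_{\rm loc}|f'|^2\Big|\le C\,\|f\|_0\,\|f'\|_0,\qquad f\in C_c^\infty(I).\tag{11}$$

The equation of motion, understood in the sense of quadratic forms, becomes

$$s\hat p-p(n,0)=\partial_n\Big[D_{\rm loc}(\partial_n+\beta\Delta G')\hat p+\int\!\mathrm dn'\,W(n,n';s)\,\partial_{n'}\frac{\hat p(n',s)}{p_\beta(n')}\Big].\tag{12}$$

For Brownian dynamics this is the complete equation. For inertial dynamics eqn. (8) holds in every window in $\tilde I$. Eqn. (12), with $n'$ running over $\tilde I$, is then complete if almost every trajectory visits only regular points with $N\in\tilde I$ and $\rho_\beta>0$. We do not use this extra condition elsewhere.

The rate in eqn. (10) is optimal. Consider inertial dynamics, and suppose that the part of $\operatorname{supp}\rho_\beta$ on which $N$ lies in some closed neighbourhood of $[a,b]$ is compact and regular. A smoothed microcanonical ensemble with smooth forces and $\nabla N\neq0$ is an example. Let $\nu_n(v)$ be the equilibrium density of $\dot N$ at $N=n$, and set $\gamma^2=p_\beta/[\pi\nu_n(0)]$. *Then there is a time $t_0>0$, independent of $s$, such that for $f\in C_c^\infty(I)$*

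$$\sqrt{\tanh\tfrac{st_0}2}\,\|\gamma f\|_{1/2}-C\|f\|_0\ \le\ \mathcal K_s(f)^{1/2}\ \le\ \sqrt{\coth\tfrac{st_0}2}\,\|\gamma f\|_{1/2}+C\|f\|_0,\tag{13}$$

*and $\lambda_j\ge c/j$.* The exact generator is then of order one. On short scales it is comparable to $|\partial_n|/[\pi\nu_n(0)]$, with factors that tend to one for $st_0\gg1$.

### Kramers-Moyal Expansion

If eqn. (2) terminated, its Laplace transform would have the form

$$s\hat p-p(n,0)=\sum_{k=1}^m\partial_n^k\big[c_k(n,s)\,\hat p\big]\quad\text{on }I.\tag{14}$$

Positivity of $p$, on which Pawula's argument rests, does not limit $m$ to two once there is memory. For instance, $\partial_tp=2\partial_n^2p-\int_0^t\partial_n^4p\,\mathrm d\tau$ has the positive fundamental solution $(\frac12+\frac{n^2}{4t})\,e^{-n^2/4t}/\sqrt{4\pi t}$.

Eqn. (11) settles the question. Let the $c_k$ be locally bounded in $n$, with arbitrary dependence on $s$, and require eqn. (14) for all relevant initial densities.

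- *For inertial dynamics, eqn. (14) holds for no finite $m$, even at a single value of $s$.*
- *For Brownian dynamics, it holds at two different values of $s$ if and only if $\sigma^2$ and $LN$ are functions of $N$ in the window. In that case $N$ is Markovian and eqn. (1) is exact.*

In neither case can an equation that is local in $n$ and has memory be exact. This includes equations with only $\tilde d_0$ and $\tilde d_1$, the form fitted in ref. [4]. Quantitatively, every bounded local kernel $d(n,s)\delta(n-n')$ satisfies, in operator norm,

$$\|\mathcal D(s)-d(\cdot,s)\|\ge\tfrac12\|W(s)\|.\tag{15}$$

For inertial dynamics $W=\mathcal D$, so the relative error in this norm is at least one half.

A temperature quench does not in general produce a relevant density. The first statement survives without that assumption. Take any initial ensemble and any dynamics, stochastic thermostats included, for which the initial velocity $v=\dot N(0^+)$ exists almost surely. Assume that $v$ does not vanish almost surely on $\{N(0)\in I\}$, and that the average over this ensemble satisfies

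$$\big\langle|v|^{-1}\,\mathbf 1_{N(0)\in I'}\big\rangle_{\rm in}=\infty\quad\text{for every subinterval }I'\subset I.\tag{16}$$

This holds for Maxwellian momenta at any temperature, provided that $\nabla N\ne0$ almost surely and every subinterval is populated. *Then there is no $s>0$ at which one equation (14) with smooth coefficients describes all the sub-ensembles obtained by restricting $N(0)$ to an interval.* The same is true at $s=0$ with absorbing boundaries, if the mean absorption times of these sub-ensembles are uniformly bounded.

A condition on the velocity is needed. The telegraph process, with $v=\pm v_0$, obeys a second-order equation with exponential memory [15].

## Derivation of CNT and of the Nucleation Rate

CNT can still be a good approximation for slowly varying profiles. Since $W$ is integrable, we can define $D_{\rm eff}=D_{\rm loc}+p_\beta^{-1}\int_IW\,\mathrm dn'$. For real $f$ with bounded derivative, the symmetry of $W$ gives

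$$\mathcal K_s(f)=\int_I\!\mathrm dn\,p_\beta D_{\rm eff}f'^2-\frac12\iint_{I\times I}\!\mathrm dn\,\mathrm dn'\,W(n,n';s)\,[f'(n)-f'(n')]^2.\tag{17}$$

The first term is a Fokker-Planck form. The second is bounded by $\frac12\sup|f''|^2\iint|W|(n-n')^2$. CNT results if one neglects the second term and the dependence of $D_{\rm eff}$ on $s$.

For Brownian dynamics the rate requires neither step. Let $J$ be the stationary flux when the density is held at $\rho_\beta$ on $N=a$ and at zero on $N=b$. *Then the Fredholm equation*

$$p_\beta(n)D_{\rm loc}(n)\,z(n)+\int_I\!\mathrm dn'\,W(n,n';0)\,z(n')=1\tag{18}$$

*has a unique solution in $L^2(I)$, and*

$$J^{-1}=\int_I\!\mathrm dn\,z(n).\tag{19}$$

*Keeping $M$ modes of $W$ changes $J$ by a relative amount $O(1/M)$.* For $W=0$ one recovers the classical formula $J^{-1}=\int\mathrm dn\,e^{\beta\Delta G}/D$. Eqn. (6) reproduces the known fact that this formula with $D=\langle\sigma^2\rangle_n$ bounds $J$ from above [10].

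## Illustration by Solvable Models

Three elementary models display the features found above.

**Free motion.** Let $N$ move freely with a Gaussian velocity of variance $v_0^2$. On $e^{i\kappa n}$ we have $\hat C=\int_0^\infty e^{-st-\kappa^2v_0^2t^2/2}\,\mathrm dt$. The Kramers-Moyal series is

$$K\sim\frac{\kappa^2v_0^2}{s}-2\,\frac{\kappa^4v_0^4}{s^3}+10\,\frac{\kappa^6v_0^6}{s^5}-\dots$$

It has zero radius of convergence, because the series of $s\hat C$ has the coefficients $(-1)^j(2j-1)!!$. For large $\kappa$ one finds the known law $K\simeq\sqrt{2/\pi}\,v_0|\kappa|$ [11]. This equals $|\kappa|/[\pi\nu(0)]$, as in eqn. (13).

**Harmonic oscillator.** Let $N$ be the position of an oscillator of frequency $\omega$ in the canonical ensemble. The Hermite polynomial of degree $j$ is an eigenfunction of $\hat C$, with eigenvalue $\int_0^\infty e^{-st}\cos^j\!\omega t\,\mathrm dt$. For large $j$ the eigenvalue of $K$ is $\omega\sqrt{2j/\pi}$ times $\tanh(\pi s/2\omega)$ if $j$ is even, and times $\coth(\pi s/2\omega)$ if $j$ is odd. Factors of the type in eqn. (13) therefore do occur.

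**Two diffusivities.** Let $N$ diffuse freely with a coefficient that is $D_1$ or $D_2$ with equal probability. With the arithmetic mean $\bar D$ and the harmonic mean $D_h$,

$$K=\kappa^2\Big[D_h+(\bar D-D_h)\frac{s}{s+\bar D\kappa^2}\Big].$$

This is eqn. (8) with $D_{\rm loc}=D_h$ and $W=p_\beta(\bar D-D_h)\,e^{-|n-n'|/\ell}/2\ell$, where $\ell^2=\bar D/s$. The short-time coefficient $\bar D$ is recovered as $s\to\infty$, when the range of $W$ shrinks to zero.

## Conclusion

We have replaced the formal series (2) by a kernel with two terms: an explicit local term without memory, and a square-integrable non-local term with a convergent mode expansion. Ref. [4] showed that nucleation need not be diffusive or Markovian. Under the stated hypotheses, inertial nucleation is never exactly diffusive, with or without memory, and Brownian nucleation is exactly diffusive only if it is Markovian.

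These results concern equations with a time convolution for a continuous size variable. They do not exclude time-local equations with time-dependent coefficients [16], or a good local fit to a single solution $p(n,t)$. The magnitude of $W$ for a given material remains to be computed.

## Supplemental Material

### Properties of the projected resolvent

For inertial dynamics $e^{tL}$ is unitary. Time reversal changes $L$ into $-L$ and fixes every function of $N$, so $P(s-L)^{-1}P=P(s+L)^{-1}P$. This gives eqn. (3). Averaging the two expressions yields $\hat C=PB^{-1}P$ with $B=s-L^2/s$. For Brownian dynamics the same formula holds with $B=s-L$ and Dirichlet conditions.

In both cases $B$ is self-adjoint, is bounded below by a positive constant, and has the form $s\langle|F|^2\rangle+\mathcal E_s(F)$. Thus $\hat C=SS^*$ with $S=PB^{-1/2}$, and $\hat C$ is positive and injective on functions of $N$. The polar decomposition of $S$ and the Cauchy-Schwarz inequality give

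$$[f]^2:=\big\langle|\hat C^{-1/2}f|^2\big\rangle=\min_{PF=f}\langle F,BF\rangle=\sup_g\frac{|\langle g,f\rangle|^2}{\langle g,\hat Cg\rangle}.\tag{20}$$

Since $\langle|F|^2\rangle=\langle|f|^2\rangle+\langle|F-f|^2\rangle$, eqn. (5) follows, with $[f]^2=\mathcal K_s(f)+s\langle|f|^2\rangle$. In the Brownian case we take eqn. (5) as the definition of $\mathcal K_s(f)$ when $f$ does not vanish on the walls.

### Proof of eqns. (11) and (13) for inertial dynamics

**Short trajectories.** Take a smooth function $0\le\chi\le1$ with compact support among the regular points with $N\in\tilde I$. For $0\le t,t'\le t_0$ define

$$V=\int_0^1\!\mathrm d\theta\,\dot N\big(t+\theta(t'-t)\big),\qquad\text{so that}\quad N(t')=N(t)+(t'-t)V.$$

For small $t_0$ the map $\Gamma\mapsto(N(t),V)$ is $C^1$-close to $(N,\dot N)$, and hence a submersion, on $\operatorname{supp}\chi$. It carries $\chi\rho_\beta$ to a density $\mu_{t,t'}(n,v)$ that is smooth in all four variables and compactly supported in $\tilde I\times\mathbb R$.

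Each level contains a regular point with $\dot N=0$ and $\rho_\beta>0$, and submersions are open maps. Taking $\chi>0$ near finitely many such points, we obtain $\mu_{0,0}(n,0)>0$ on an open interval $I_1\supset[a,b]$. Neither $\chi$ nor $t_0$ depends on $s$.

Let $R_0=\int_0^{t_0}e^{-st}e^{tL}\,\mathrm dt$ and consider the non-negative form $\mathcal Q(g_1,g_2)=\langle\chi\,\overline{R_0g_1}\,R_0g_2\rangle$, with $\mathcal Q(g)=\mathcal Q(g,g)$. By construction $\mathcal Q(g_1,g_2)=(g_1,\mathcal Ag_2)$, where

$$\mathcal Ag(n)=\iint\!\mathrm du\,\mathrm dv\,H(u,n,v)\,g(n+uv),\qquad H=\int_{0\le t,\,t+u\le t_0}\!\mathrm dt\,e^{-s(2t+u)}\mu_{t,t+u}(n,v).$$

The function $H$ has compact support and is smooth in $(n,v)$. All its $(n,v)$-derivatives are Lipschitz in $u$.

**The symbol of $\mathcal A$.** The operator $\mathcal A$ has the smooth symbol

$$\alpha(n,\kappa)=\int\!\mathrm du\,\tilde H(u,n,\kappa u),\qquad\tilde H(u,n,\xi)=\int\!\mathrm dv\,e^{i\xi v}H(u,n,v).$$

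Here $\tilde H$ decays rapidly in $\xi$, together with its $(n,\xi)$-derivatives and their Lipschitz constants in $u$. For $|\kappa|\ge1$, replacing the first argument of $\tilde H$ by zero gives exactly $\alpha_0(n)/|\kappa|$, with

$$\alpha_0(n)=2\pi\int_0^{t_0}\!\mathrm dt\,e^{-2st}\mu_{t,t}(n,0)>0\quad\text{on }I_1.\tag{21}$$

The error of this replacement is at most $C\int|u|(1+|\kappa u|)^{-3}\mathrm du=O(\kappa^{-2})$. The same bound holds after applying $\kappa^l\partial_\kappa^l\partial_n^{l'}$, which acts on $\tilde H$ as $\xi^l\partial_\xi^l\partial_n^{l'}$. Hence $\alpha-\alpha_0(1+\kappa^2)^{-1/2}$ is a symbol of order $-2$.

We use two standard facts [17]. An operator with a symbol of order $l$ maps $H^r$ boundedly to $H^{r-l}$. The symbol of a product of operators is the product of their symbols, up to a symbol of one order less.

**An approximate inverse.** Fix $\phi\in C_c^\infty(I_1)$ with $\phi=1$ on $I$. For $f\in C_c^\infty(I)$ set

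$$f_1=\frac{p_\beta f}{\sqrt{\alpha_0}},\qquad g_f=\frac{\phi}{\sqrt{\alpha_0}}\,(1-\partial_n^2)^{1/2}f_1,\qquad E=\|f_1\|_{1/2}.$$

The two facts give

$$\mathcal Ag_f=p_\beta f+\eta,\qquad\|\eta\|_1+\|g_f\|_{-1}\le C\|f\|_0,$$

where $\eta$ is smooth and supported in a fixed compact subset of $\tilde I$. Consequently

$$\langle g_f,f\rangle=E^2,\qquad\mathcal Q(g_f)=E^2+(g_f,\eta)\le(E+C\|f\|_0)^2.\tag{22}$$

**Upper bound.** With $R=(s-L)^{-1}$ we have $R_0=(1-e^{-st_0}e^{t_0L})R$ and $\langle|Rg|^2\rangle=\langle g,\hat Cg\rangle/s$. Unitarity therefore implies

$$\frac{(1-e^{-st_0})^2}{s}\langle g,\hat Cg\rangle\le\langle|R_0g|^2\rangle\le\frac{(1+e^{-st_0})^2}{s}\langle g,\hat Cg\rangle.\tag{23}$$

This step disposes of the long-time dynamics. Moreover $\mathcal Q(g)\le\langle|R_0g|^2\rangle$, because $\chi\le1$.

For any square-integrable $g$ we can write $\langle g,f\rangle=\mathcal Q(g,g_f)-\langle g,\eta/p_\beta\rangle$. The first term is bounded by $\mathcal Q(g)^{1/2}\mathcal Q(g_f)^{1/2}$. The second is bounded by $\langle g,\hat Cg\rangle^{1/2}[\eta/p_\beta]$. Eqn. (6), which holds on all of $\tilde I$, gives $[\eta/p_\beta]\le C\|\eta\|_1$. Combining this with eqns. (20), (22) and (23),

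$$[f]\le\frac{1+e^{-st_0}}{\sqrt s}\,E+C\|f\|_0.\tag{24}$$

Now $E^2\le\|f_1\|_0\|f_1\|_1$, and $\|f\|_0\le C\|f'\|_0$ by the Poincaré inequality. Together with $0\le\mathcal K_s(f)\le[f]^2$, this proves eqn. (11) with $D_{\rm loc}=0$.

**Lower bound.** Under the compactness hypothesis of eqn. (13), choose $\chi=1$ on the compact set in question. The velocity $\dot N$ is bounded on that set. After shrinking $I_1$ and $t_0$, every trajectory of the ensemble that visits $I_1$ during $[0,t_0]$ therefore starts where $\chi=1$. Hence $\mathcal Q(g_f)=\langle|R_0g_f|^2\rangle$. Taking $g=g_f$ in eqn. (20), and using eqns. (22), (23) and $E^2/(E+x)\ge E-x$, we find

$$[f]\ge\frac{1-e^{-st_0}}{\sqrt s}\,E-C\|f\|_0.\tag{25}$$

By stationarity, $\mu_{t,t}(n,v)=p_\beta(n)\nu_n(v)$ on $I_1$. Eqn. (21) then gives $E^2=s\|\gamma f\|_{1/2}^2/(1-e^{-2st_0})$. Since $[f]$ and $\mathcal K_s(f)^{1/2}$ differ by at most $C\|f\|_0$, eqns. (24) and (25) become eqn. (13).

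### Proof of eqn. (11) for Brownian dynamics

Let $f\in C_c^\infty(I)$, and now set $E^2=\int p_\beta D_{\rm loc}|f'|^2\,\mathrm dn$. The function $F=f(N)D_{\rm loc}(N)/\sigma^2$ satisfies $PF=f$. The part of $\nabla F$ that contains $f'$ has the energy $\langle D_{\rm loc}^2|f'|^2/\sigma^2\rangle=E^2$. The remaining part is bounded by $C|f|$. Hence $[f]\le E+C\|f\|_0$.

For the reverse inequality, define

$$Z=\frac{\nabla N}{|\nabla N|^2},\qquad\operatorname{div}_\beta Y=\rho_\beta^{-1}\nabla\cdot(\rho_\beta Y),\qquad\zeta=\operatorname{div}_\beta Z-(\ln p_\beta)'(N).$$

Let $g=-(p_\beta D_{\rm loc}f')'/p_\beta$, so that $\langle g,f\rangle=E^2$. Using $Z\cdot\nabla N=1$ and integrating by parts twice, we obtain for every $G$ in the form domain of $B$

$$\langle Gg\rangle=\big\langle D_{\rm loc}f'\,Z\cdot\nabla G\big\rangle-\big\langle f\,\operatorname{div}_\beta(G\zeta D_{\rm loc}Z)\big\rangle.$$

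The first term is bounded by $E\,\mathcal E_s(G)^{1/2}$. The second is bounded by $C\|f\|_0\langle G,BG\rangle^{1/2}$, because the form of $B$ controls the $H^1$ norm. Thus

$$\langle g,\hat Cg\rangle^{1/2}=\sup_G\frac{|\langle G,g\rangle|}{\langle G,BG\rangle^{1/2}}\le E+C\|f\|_0.$$

Eqn. (20) now gives $[f]\ge E-C\|f\|_0$. The two bounds imply $|\mathcal K_s(f)-E^2|\le C\|f\|_0(E+\|f\|_0)$, and eqn. (11) follows from the Poincaré inequality.

We also record the standard formula for the derivative of a conditional average, which follows from the same integration by parts:

$$(PF)'=P\,(Z\cdot\nabla F+\zeta F).\tag{26}$$

### Expansion of the function $W$

Define the bounded self-adjoint operator $W=\mathcal D-p_\beta D_{\rm loc}$. By eqn. (6), eqn. (11) extends to all $f\in H^1(I)$ that vanish at $a$ and $b$.

Let $y$ be orthogonal to $\cos[\pi j(n-a)/(b-a)]$ for $0\le j<M$. Then $f(n)=\int_a^ny$ vanishes at both ends, and $\|f\|_0\le(b-a)\|y\|_0/(\pi M)$. Thus

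$$|(y,Wy)|\le\frac CM\|y\|_0^2$$

on a subspace of codimension $M$. The spectral subspaces of $W$ above $C/M$ and below $-C/M$ therefore have dimension at most $M$ each. So $W$ is compact, and its eigenvalues, ordered by modulus, obey $|\lambda_{2M+1}|\le C/M$. In particular $\sum\lambda_j^2<\infty$, i.e. $W$ has a square-integrable kernel. The kernel is real because $\mathcal K_s(\bar f)=\mathcal K_s(f)$. This proves eqns. (8)–(10).

For the lower bound on $\lambda_j$, fix a narrow bump function $\psi$. Let $\gamma f$ be any combination of $M$ translates of $\psi'(Mn)$ with disjoint supports in $I$. Then $\|\gamma f\|_{-1}\le C\|f\|_0/M$ and $\|f'\|_0\le CM\|f\|_0$. The interpolation inequality $\|\cdot\|_0^3\le\|\cdot\|_{-1}\|\cdot\|_{1/2}^2$ gives $\|\gamma f\|_{1/2}^2\ge cM\|f\|_0^2$. For large $M$, eqn. (13) then yields $\mathcal K_s(f)\ge c\|f'\|_0^2/M$ on a space of dimension $M$. The min-max principle gives $\lambda_M\ge c/M$.

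It remains to show that the kernel determines $K$, as claimed below eqn. (12). By eqn. (20), $P$ maps the form domain of $B$ continuously onto that of $K$, so it maps form cores to form cores. In the Brownian case, smooth functions supported between the walls are a form core of $B$, and $P$ maps them into $C_c^\infty(I)$.

In the inertial case, let $\Omega$ be the set of regular points with $N\in\tilde I$ and $\rho_\beta>0$, and assume that almost every trajectory stays in $\Omega$. A square-integrable distributional solution of $LG=\pm G$ on $\Omega$ satisfies $e^{tL}G=e^{\pm t}G$, and vanishes by unitarity. Hence $C_c^\infty(\Omega)$ is a core of $L$, and so a form core of $B$. The projector maps it into $C_c^\infty(\tilde I)$.

### Truncation for relevant densities

Assume eqn. (14). For $g\in C_c^\infty(I)$ put $\mathcal Mg=\sum_k(-1)^kc_kg^{(k)}$. Testing eqn. (14) with $g$ gives $\langle(s-\mathcal M)g,\hat Cu\rangle=\langle g,u\rangle$ for all $u=p(\cdot,0)/p_\beta$. These $u$ span a dense subspace, so $Kg=-\mathcal Mg$.

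Let $K_{\rm loc}g=-(p_\beta D_{\rm loc}g')'/p_\beta$. On test functions, $K-K_{\rm loc}=\sum_{k=1}^{m'}b_k\partial_n^k$, with no term of order zero. Take $f=\psi e^{i\kappa n}$ with real $\psi\in C_c^\infty(I)$. Then $\langle f,(K-K_{\rm loc})f\rangle$ is a polynomial in $\kappa$. It is $O(|\kappa|)$ by eqn. (11), and it is even because both forms are invariant under complex conjugation. It is therefore constant.

The coefficient of $\kappa^{m'}$ is $i^{m'}\int p_\beta b_{m'}\psi^2\,\mathrm dn$. Since $\psi$ is arbitrary, $b_{m'}=0$. Descending in the order, we conclude that $Kg=K_{\rm loc}g$.

For inertial dynamics this means $\mathcal K_s(g)=0$. Eqn. (5) then forces $F=g$ and $g'(N)\dot N=0$ almost everywhere, for every $g$. This is false near a regular point with $N\in I$ and $\rho_\beta>0$.

For Brownian dynamics, let eqn. (14) hold at $s<s'$, and let $F$ be the minimizer in eqn. (5) at $s'$. Then

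$$\mathcal K_s(g)\le\mathcal K_{s'}(g)-(s'-s)\langle|F-g|^2\rangle.$$

The two forms are equal, so $F=g$. The stationarity condition for the minimum reads $\langle h,Lg\rangle=0$ for all $h$ with $Ph=0$ that vanish on the walls. The choice $h=(1-P)Lg$ shows that $Lg=\sigma^2g''+(LN)g'$ is a function of $N$. Taking $g$ locally equal to $n$ and to $n^2$, we find that $LN$ and $\sigma^2$ are functions of $N$. Conversely, if they are, Itô's formula gives a closed diffusion equation for $N$, which is eqn. (1) with $D=\sigma^2$.

To prove eqn. (15), note that $ye^{i\kappa n}$ tends weakly to zero as $\kappa\to\infty$, for every $y\in L^2(I)$. The compact operator $W$ sends it to zero in norm. Hence $\|p_\beta D_{\rm loc}-d\|\le\|\mathcal D-d\|$, and the triangle inequality gives $\|W\|\le2\|\mathcal D-d\|$.

### Truncation for arbitrary initial ensembles

We compare two estimates for the time that $N$ spends near its initial value, as in the theory of occupation densities [18].

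Suppose first that all $c_k$ vanish on $I$. For $s=0$, eqn. (14) is then false. For $s>0$, it says that trajectories starting in any subinterval stay there for almost all $t$. This implies $v=0$ almost surely on $\{N(0)\in I\}$, which we have excluded.

Otherwise, choose a compact interval $I_2\subset I$ on which the highest coefficient that is not identically zero has no zeros. On $I_2$, eqn. (14) is a regular ordinary differential equation of order at least one for $\hat p$. Its source is a measure of mass at most one. By variation of constants, $\hat p$ is a uniformly bounded function plus a solution of the homogeneous equation. The homogeneous solutions form a finite-dimensional space, on which the $L^1$ norm and the supremum norm are equivalent. The mass of $\hat p$ is at most $1/s$, or at most the mean absorption time if $s=0$. Hence $\hat p\le C$ on $I_2$, uniformly over the sub-ensembles.

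Take an interval $I'$ whose closure lies in the interior of $I_2$, and divide it into cells of small length $\epsilon$. Apply the bound to the sub-ensemble of each cell, integrate over that cell and its two neighbours, and sum with the probabilities of the cells. This gives

$$\int_0^\infty\!\mathrm dt\,e^{-st}\,\mathrm{Prob}\big[N(0)\in I',\ |N(t)-N(0)|<\epsilon\big]\le3C\epsilon.$$

Substitute $t=\epsilon u$ and let $\epsilon\to0$. By Fatou's lemma,

$$3C\ge\int_0^\infty\!\mathrm du\,\mathrm{Prob}\big[N(0)\in I',\ |v|u<1\big]=\big\langle|v|^{-1}\mathbf 1_{N(0)\in I'}\big\rangle_{\rm in}.$$

This contradicts eqn. (16).

### The nucleation rate

By Dirichlet's principle, $J$ is the minimum of $D_b\langle|\nabla F|^2\rangle$ over all $F$ that equal $0$ on $N=a$ and $1$ on $N=b$. By eqn. (26), $f=PF$ lies in $H^1(I)$, and it has the same boundary values. Minimizing first at fixed $f$ gives

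$$J=\min\Big\{(y,\mathcal D(0)y):\ \int_Iy\,\mathrm dn=1\Big\}.\tag{27}$$

For any $F$ that vanishes on $N=a$, eqn. (26) and the Poincaré inequality give $\|(PF)'\|_0^2\le C\langle|\nabla F|^2\rangle$. Hence $\mathcal D(0)\ge c$. Eqn. (18) therefore has the unique solution $z=\mathcal D(0)^{-1}1$. The minimum in eqn. (27) is attained at $y=z/\int z$, which proves eqn. (19).

Let $\mathcal D_M$ be the operator with $M$ modes of $W$ kept. Eqn. (10) and $\mathcal D(0)\ge c$ give

$$(1-C/M)\,\mathcal D(0)\le\mathcal D_M\le(1+C/M)\,\mathcal D(0).$$

For $M>C$, the corresponding minimum $J_M$ in eqn. (27) thus satisfies $|J_M/J-1|\le C/M$.
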